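\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm-main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\vp}{\varrho}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sT}{\mathscr T}
\newcommand{\sN}{\mathscr N}

\begin{document}

\title[A short proof of instability in a combustion model]{A short proof of instability\\ in a combustion model with two free interfaces}
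\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addona, Brauner, Lorenzi and Zhang proved that, in a wide strip and below a critical Lewis number, the planar flame of the ignition-temperature model with zero-order reaction is unstable, and so are its two free interfaces. We give a short, self-contained proof. We construct one solution which leaves the planar flame at $t=-\infty$, as a convergent series in powers of $e^{\lambda t}$. The construction rests on the Green function of an ordinary differential equation with constant coefficients, a $2\times2$ determinant and the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

We consider the thermo-diffusive model of a premixed flame
\begin{equation}\label{model}
\Theta_t=\Delta\Theta+W,\qquad \Phi_t=\Le^{-1}\Delta\Phi-W,\qquad
W=A\,\chi_{\{\Theta\ge\theta_i,\ \Phi>0\}}.
\end{equation}
Here $\Theta$ is the temperature, $\Phi$ the concentration of the deficient reactant, $\Le$ the Lewis number and $\theta_i\in(0,1)$ the ignition temperature. The space variable $(x,y)$ runs over a strip of width $\ell$, and all functions are $\ell$-periodic in $y$. The planar flame has speed one under the normalization $A=1/R$, where $R>0$ is defined by
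\begin{equation}\label{defR}
\theta_iR=1-e^{-R}.
\end{equation}
We work in the frame moving with this flame and set $P_d=\partial_t-\partial_x-d\Delta$. The reaction takes place between the \emph{trailing interface} $x=g(t,y)$ and the \emph{ignition interface} $x=R+f(t,y)$. This leads to the free interface problem
\begin{equation}\label{FBP}
\left\{
\begin{array}{l}
P_1\Theta=R^{-1}\chi_{\{g<x<R+f\}},\qquad P_{1/\Le}\Phi=-R^{-1}\chi_{\{g<x<R+f\}},\\[1mm]
\Theta=\theta_i\ \text{ for }x=R+f,\qquad \Phi=0\ \text{ for }x\le g,\\[1mm]
\Theta(t,-\infty,y)=\Phi(t,+\infty,y)=1,\qquad\Theta(t,+\infty,y)=0.
\end{array}
\right.
\end{equation}
By a solution we mean that $f,g$ are smooth with $g<R+f$, and that $\Theta,\Phi$ are bounded, of class $C^1$, and smooth up to the boundary in each of the three regions. The differential equations hold off the interfaces.

The planar wave is the stationary solution with $f=g=0$. It is given by $\Theta^{(0)}=R^{-1}U_1^0$ and $\Phi^{(0)}=1-R^{-1}U^0_{1/\Le}$, where
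\begin{equation}\label{wave}
U_d^0(x)=-\int_x^\infty q_d^0,\qquad
q^0_d(x)=\begin{cases}0,&x\le0,\\ e^{-x/d}-1,&0\le x\le R,\\ (1-e^{R/d})e^{-x/d},&x\ge R.\end{cases}
\end{equation}
Note that $U^0_d=R$ on $(-\infty,0]$ and $U_1^0(R)=-q_1^0(R)=\theta_iR$.

The linear stability of this wave was studied by Brailovsky, Gordon, Kagan and Sivashinsky \cite{BGKS} and, in a strip, by Brauner, Gordon and Zhang \cite{BGZ}. Nonlinear instability is due to Addona, Brauner, Lorenzi and Zhang \cite{ABLZ}, who extend the method of \cite{BHL,BL00}. They eliminate the interfaces and obtain a fully nonlinear parabolic system. They then prove that its linearization generates an analytic semigroup, identify the interpolation spaces, solve the Cauchy problem in H\"older classes and apply an instability lemma to the time-one map. The survey \cite{BL21} presents the same strategy, and we know of no other proof.

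To state the theorem we need a way to measure perturbations. Fix a smooth function $\beta$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[R,\infty)$. For small $f,g$, the change of variable
\begin{equation}\label{flat}
x=\xi+\vp(t,\xi,y),\qquad \vp=(1-\beta(\xi))g(t,y)+\beta(\xi)f(t,y),
\end{equation}
moves the interfaces to $\xi=0$ and $\xi=R$. We write $\widetilde\Theta,\widetilde\Phi$ for $\Theta,\Phi$ in the variables $(t,\xi,y)$. Let $\dist_m(t)$ be the sum of the $C^m$-norms, at time $t$, of $f$ and $g$, and of $\widetilde\Theta-\Theta^{(0)}(\xi)$ and $\widetilde\Phi-\Phi^{(0)}(\xi)$ on each of the regions $\xi\le0$, $0\le\xi\le R$, $\xi\ge R$. The critical Lewis number is
\begin{equation}\label{crit}
\Le_c=\frac{\kappa^2}{b}-b,\qquad b=-\frac{\log(1-\theta_iRX)}{R}-\frac{1+X}{2},
\end{equation}
where $\kappa=2\pi/\ell$ and $X=\sqrt{1+4\kappa^2}$. Substituting $4\kappa^2=X^2-1$ gives the expression for $\Le_c$ in \cite[Section 6.1]{ABLZ}.

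\begin{thm-main}
For each $\theta_i\in(0,1)$ there is $\ell_0(\theta_i)$ such that, if $\ell>\ell_0(\theta_i)$, the number $\Le_c$ is well defined and lies in $(0,1)$. If moreover $0<\Le<\Le_c$, then the planar wave is unstable under small smooth two-dimensional perturbations, and both interfaces are pointwise unstable.

More precisely, there is $c_0>0$ with the following property. For all $\delta>0$, $m\in\N$ and $y_0\in\R$ there are $T\in\N$ and a solution of \eqref{FBP} on $[0,T]$ such that
\[
\dist_m(0)<\delta,\qquad f(T,y_0)\ge c_0,\qquad g(T,y_0)\ge c_0,
\]
and each of $\Theta(T,\cdot)$, $\Phi(T,\cdot)$ is at uniform distance at least $c_0$ from every function of $x$ alone, in particular from every translate of the wave.
\end{thm-main}

We do not solve the Cauchy problem. We construct a single solution which tends to the wave as $t\to-\infty$; its time translates give all the required perturbations. Two observations make this easy. First, for given interfaces, $\Theta_x$ and $\Phi_x$ solve the same \emph{linear} transmission problem, with different values of $d$. Only two scalar equations for $(f,g)$ remain. Second, we solve them in an algebra of absolutely convergent series in $e^{n\lambda t+ijky}$. There the linear theory acts on each coefficient separately, and optimal regularity amounts to one estimate for an ordinary differential equation. Semigroups, interpolation spaces, Schauder estimates and non-real spectrum play no role.

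Several ingredients are borrowed. Flattening the interfaces and splitting off $\vp$ times the derivative of the profile follow \cite{BHL}. Differentiating in $x$ to handle the degenerate trailing interface is an idea of \cite{ABLZ}, applied there to the concentration. The dispersion relation and $\Le_c$ come from \cite{BGKS,BGZ,ABLZ} and are derived again below. Series in powers of $e^{\lambda t}$ go back to Poincar\'e and Lyapunov. They underlie the parameterization method \cite{CFL}, which is applied to semilinear parabolic equations in \cite{RM}, and the instability proofs of \cite{Gr,GN}. The use of Wiener algebras to construct moving interfaces goes back to Duchon and Robert \cite{DR}. No result of these papers is used: we rely only on the implicit function theorem in Banach spaces and the weak parabolic maximum principle.

Section \ref{s2} defines the spaces. Section \ref{s3} reduces \eqref{FBP} to the transmission problem and two scalar equations, which are solved in Sections \ref{s4} and \ref{s5} respectively. Section \ref{s6} treats the dispersion relation and concludes the proof.

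\section{Notation and functional spaces}\label{s2}

\subsection{Notation}
Throughout, $0<\Le<1$ and $d\in\{1,1/\Le\}$. We omit the index $d$ when both values are treated at once. The word \emph{piecewise} refers to the closed intervals $(-\infty,0]$, $[0,R]$, $[R,\infty)$, and $[v]_p=v(p^+)-v(p^-)$. For $s\ge0$ and $\eta\in\R$, the roots of $d\mu^2+\mu=s+d\eta^2$ are
\[
\mu_d^\pm(s,\eta)=\frac{-1\pm Z_d}{2d},\qquad Z_d(s,\eta)=\sqrt{1+4ds+4d^2\eta^2}.
\]
The dispersion function is
\begin{equation}\label{disp}
\cD(s,\eta)=\theta_iRZ_1-1+\exp\big((\mu_1^--\mu^+_{1/\Le})R\big).
\end{equation}

Fix $\lambda>0$ and a positive multiple $k$ of $\kappa$; they will be chosen in Section \ref{s6}. For integers $\alpha=(n,j)$ with $|j|\le n$, put
\[
e_\alpha=e^{n\lambda t+ijky},\qquad \omega_\alpha=1+\sqrt n+|j|.
\]
In connection with an index $\alpha$, the quantities $Z_d$, $\mu_d^\pm$ and $\cD$ are evaluated at $(n\lambda,jk)$. The letter $c$ denotes constants independent of $\alpha$. For $n\ge1$ we have $Z_d\ge\sqrt{1+4\lambda}>1$, so $Z_d-1$ is comparable with $Z_d$. Hence we can fix $a\in(0,\Le)$ such that
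\begin{equation}\label{roots}
Z_d,\ \mu_d^+,\ -\mu_d^-\in[2a\,\omega_\alpha,\,c\,\omega_\alpha]\qquad(n\ge1).
\end{equation}
We write $|v|_a=\sup_{\xi\ne0,R}e^{a|\xi|}|v(\xi)|$. This norm is finite for $q^0$ and all its piecewise derivatives.

\subsection{Spaces of series}
We consider series $u=\sum_\alpha u_\alpha e_\alpha$ for $t\le0$, with $u_{(n,-j)}=\overline{u_{(n,j)}}$, so that $u$ is real. We say that $u$ has \emph{order at least $p$} if $u_\alpha=0$ for $n<p$. The following are real Banach spaces:
\[
\begin{array}{lll}
\text{space}&\text{coefficients}&\text{norm}\\[1mm]
\cA_m&\text{constants}&\sum_\alpha\omega_\alpha^m|u_\alpha|\\[1mm]
\cB&\text{continuous in }\xi&\sum_\alpha\sup|u_\alpha|\\[1mm]
\cY&\text{piecewise continuous, }u_{(0,0)}=0&\sum_\alpha|u_\alpha|_a\\[1mm]
\cX&\text{continuous, piecewise }C^2,\ u_{(0,0)}=0&
\sum_\alpha\big(\omega_\alpha^2|u_\alpha|_a+\omega_\alpha|u_\alpha'|_a+|u_\alpha''|_a\big).
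\end{array}
\]
Let $\cA_m^p$ be the subspace of $\cA_m$ of series of order at least $p$, and set
\[
\cH^p=\cA_2^p\times\cA_2^p,\qquad \cW=\cY\times\cA_1^1\times\cA_1^1.
\]
We shall use three elementary facts.

(a) Since $e_\alpha e_{\alpha'}=e_{\alpha+\alpha'}$ and $\omega_{\alpha+\alpha'}\le\omega_\alpha\omega_{\alpha'}$, the spaces $\cA_m$ and $\cB$ are Banach algebras, and multiplication is bounded from $\cB\times\cY$ to $\cY$. Orders add under multiplication.

(b) On $e_\alpha$, the derivative $\partial_y$ costs a factor $c\,\omega_\alpha$ and $\partial_t$ a factor $c\,\omega_\alpha^2$. Thus $\partial_y:\cA_2\to\cA_1$ and $\partial_t,\partial_y^2:\cA_2\to\cA_0$ are bounded. Likewise $\partial_t$ and the piecewise derivatives in $(\xi,y)$ up to the second are bounded from $\cX$ to $\cY$. The jumps $[u_\xi]_0$, $[u_\xi]_R$ are bounded from $\cX$ to $\cA_1^1$, while $u|_{\xi=0}$ and $\int_R^\infty u\,d\xi$ are bounded from $\cX$ to $\cA_2^1$. All these series converge uniformly, so the operations on series agree with those on functions.

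(c) Since $|j|\le n$, any fixed derivative of $e_\alpha$ is $O(e^{\lambda t})$ on $t\le-1$, uniformly in $\alpha$ with $n\ge1$. Hence, for $t\le-1$, series of order at least one may be differentiated termwise in $(t,y)$ any number of times.

\section{Reduction to two scalar equations}\label{s3}

\subsection{The problem on a fixed domain}
Let $h=(f,g)\in\cH^1$ be so small that $\|\vp_\xi\|_\cB\le1/2$, and put $J=1+\vp_\xi$. Under \eqref{flat}, the derivatives $\partial_x$, $\partial_y$, $\partial_t$ become $J^{-1}\partial_\xi$, $\partial_y-\vp_yJ^{-1}\partial_\xi$, $\partial_t-\vp_tJ^{-1}\partial_\xi$. So $P_d$ becomes
\begin{equation}\label{Ph}
\begin{split}
P^h_d={}&\partial_t-d\,\partial_y^2-\frac{d(1+\vp_y^2)}{J^2}\partial_\xi^2+\frac{2d\vp_y}{J}\partial_\xi\partial_y\\
&-\bigg(\frac{1+\vp_t-d\vp_{yy}}{J}+\frac{2d\vp_y\vp_{\xi y}}{J^2}-\frac{d(1+\vp_y^2)\vp_{\xi\xi}}{J^3}\bigg)\partial_\xi .
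\end{split}
\end{equation}
We always apply this operator piecewise. Differentiating the equations in \eqref{FBP} in $x$ produces opposite sources on the two interfaces. This suggests the transmission problem, for a continuous function $q$,
\begin{equation}\label{trans}
\sT^h_dq:=\Big(P_d^hq,\ -d(1+g_y^2)[q_\xi]_0,\ -d(1+f_y^2)[q_\xi]_R\Big)=(0,1,-1).
\end{equation}
For $h=0$ it is solved by $q_d^0$.

\subsection{Recovering the temperature and the concentration}

\begin{prop}\label{reduce}
Let $h$ be as above. Suppose that $q_d=q_d^0+r_d$, with $r_d\in\cX$, solves \eqref{trans} for $d=1$ and for $d=1/\Le$, and that
\begin{equation}\label{two}
\int_R^\infty r_1\,d\xi=0,\qquad r_{1/\Le}\big|_{\xi=0}=0.
\end{equation}
Set $U_d=-\int_\xi^\infty q_dJ\,d\xi'$. Then $f$, $g$, $\widetilde\Theta=R^{-1}U_1$ and $\widetilde\Phi=1-R^{-1}U_{1/\Le}$ define a solution of \eqref{FBP} for $t\le-1$. Moreover, $\dist_m(t)=O(e^{\lambda t})$ for every $m$.
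\end{prop}

\begin{proof}
\emph{Step 1: regularity.} By (c), all derivatives of $f,g$ are $O(e^{\lambda t})$, and all $(t,y)$-derivatives of $r,r_\xi,r_{\xi\xi}$ are piecewise continuous and $O(e^{\lambda t-a|\xi|})$. Solve the equation $P^hr=-(P^h-P^0)q^0$ for $r_{\xi\xi}$ and differentiate repeatedly in $\xi$. This shows that $r$ is piecewise smooth, with all derivatives $O(e^{\lambda t-a|\xi|})$. The same is then true of $qJ-q^0=rJ+\vp_\xi q^0$. The functions $U$ and $U_\xi=qJ$ are continuous, with all their $(t,y)$-derivatives. In particular $U\in C^1$.

\emph{Step 2: the equations.} In the original variables $\partial_xU=q$, and $\partial_x$ commutes with $P_d$. Hence $P^hU$ is independent of $\xi$ on each of the three intervals. It vanishes for $\xi>R$, because all derivatives of $U$ decay as $\xi\to+\infty$. In $P^hU$ only the term containing $U_{\xi\xi}$ can jump, and $J=1$ near $\xi=0,R$. By \eqref{trans}, the jumps of $P^hU$ at $0$ and $R$ are therefore $1$ and $-1$. Thus $P^hU=\chi_{(0,R)}$.

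\emph{Step 3: the limits.} The function
\[
V(t,y)=U(t,-\infty,y)-R=-\int_\R(qJ-q^0)\,d\xi
\]
is smooth, periodic in $y$ and $O(e^{\lambda t})$. Letting $\xi\to-\infty$ in $P^hU=0$ gives $V_t=dV_{yy}$, so $V=0$ by the maximum principle. Consequently
\[
U-U^0=-\int_\xi^\infty(qJ-q^0)\,d\xi'=\int_{-\infty}^\xi(qJ-q^0)\,d\xi'
\]
is $O(e^{\lambda t-a|\xi|})$, with all its piecewise derivatives. This gives the limits in \eqref{FBP} and the bound on $\dist_m$.

\emph{Step 4: the interface conditions.} Since $J=1$ for $\xi\ge R$, the first condition in \eqref{two} gives $U_1|_{\xi=R}=U_1^0(R)=\theta_iR$. Thus $\Theta=\theta_i$ on the ignition interface. On $\xi\le0$, the function $q_{1/\Le}=r_{1/\Le}$ solves a parabolic equation with no zeroth-order term. It is $O(e^{\lambda t-a|\xi|})$ and vanishes at $\xi=0$. Apply the maximum principle on $[-L,-1]\times[-L,0]\times(\R/\ell\Z)$ and let $L\to\infty$: we get $q_{1/\Le}=0$ for $\xi\le0$. By Step 3, $U_{1/\Le}=R$ there, that is, $\Phi=0$ for $x\le g$.
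\end{proof}

\section{The transmission problem}\label{s4}

We have $P^0(ve_\alpha)=(L_\alpha v)e_\alpha$, where $L_\alpha v=(n\lambda+dj^2k^2)v-v'-dv''$. For $n\ge1$, the Green function of $L_\alpha$ is
\[
E_\alpha(\xi)=Z^{-1}e^{\mu^+\xi}\quad(\xi\le0),\qquad E_\alpha(\xi)=Z^{-1}e^{\mu^-\xi}\quad(\xi\ge0).
\]
It satisfies $-d[E_\alpha']_0=1$. Since $\mu^-<0<\mu^+$, the only bounded $C^1$, piecewise $C^2$ solution of $L_\alpha v=0$ is $v=0$.

\begin{lemm}\label{iso}
The operator $\sT^0:\cX\to\cW$ is an isomorphism, and its inverse acts on each coefficient separately.
\end{lemm}

\begin{proof}
The operator is bounded by (b). The equation $\sT^0r=(F,\phi,\psi)$ decouples in $\alpha$, and its unique bounded solution is
\[
r_\alpha=E_\alpha*F_\alpha+\phi_\alpha E_\alpha+\psi_\alpha E_\alpha(\cdot-R).
\]
For $m=0,1$, \eqref{roots} gives $|E_\alpha^{(m)}(\xi)|\le c\,\omega_\alpha^{m-1}e^{-2a\omega_\alpha|\xi|}$. Hence $|E_\alpha^{(m)}|_a\le c\,\omega_\alpha^{m-1}$ and $\int_\R e^{a|\xi|}|E_\alpha^{(m)}|\,d\xi\le c\,\omega_\alpha^{m-2}$. Using $e^{a|\xi|}\le e^{a|\xi-\zeta|}e^{a|\zeta|}$, we obtain
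\[
\omega_\alpha^2|r_\alpha|_a+\omega_\alpha|r_\alpha'|_a\le c\big(|F_\alpha|_a+\omega_\alpha|\phi_\alpha|+\omega_\alpha|\psi_\alpha|\big).
\]
The equation $L_\alpha r_\alpha=F_\alpha$ gives the same bound for $|r_\alpha''|_a$. It remains to sum over $\alpha$.
\end{proof}

\begin{lemm}\label{dep}
For small $h\in\cH^1$, problem \eqref{trans} has a solution $q^0+r(h)$, where $r(h)\in\cX$ depends smoothly on $h$ and $r(0)=0$. The derivative $\dot r=r'(0)h$ has coefficients
\begin{equation}\label{lin}
\dot r_\alpha=\vp_\alpha q^0_\xi+f_\alpha E_\alpha'(\cdot-R)-g_\alpha E_\alpha',
\end{equation}
and $r(h)-\dot r$ has order at least two.
\end{lemm}

\begin{proof}
By (b), the derivatives of $\vp$ occurring in \eqref{Ph} are bounded linear functions of $h$ with values in $\cB$, and $f_y,g_y\in\cA_1$. Also $J^{-1}=\sum_{m\ge0}(-\vp_\xi)^m$ in $\cB$. So the coefficients of $\sT^h-\sT^0$ are convergent power series in $h$ without constant term, with values in $\cB$ or $\cA_1$. By (a) and (b), the operator $\sT^h:\cX\to\cW$ and the element $(\sT^h-\sT^0)q^0\in\cW$ depend smoothly on $h$. By Lemma \ref{iso}, $\sT^h$ is invertible for small $h$, and we set
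\[
r(h)=-(\sT^h)^{-1}(\sT^h-\sT^0)q^0.
\]

Now write $\sT^0r=-(\sT^h-\sT^0)q^0-(\sT^h-\sT^0)r$. The part of the first term on the right which is linear in $h$ equals $\sT^0\dot r$. Everything else on the right is a sum of products with at least two factors of order at least one. By (a) and Lemma \ref{iso}, $r(h)-\dot r$ has order at least two.

The jump conditions contain no term linear in $h$. So \eqref{Ph}, together with $P^0q^0_\xi=0$, gives
\[
P^0\dot r=(P^0\vp)q^0_\xi-2d\vp_\xi q^0_{\xi\xi}=P^0(\vp q^0_\xi),\qquad[\dot r_\xi]_0=[\dot r_\xi]_R=0.
\]
The right-hand side of \eqref{lin} is bounded and solves the same piecewise equation as $\dot r_\alpha$. It therefore suffices to check that it is $C^1$. At $\xi=0$, both $q^0$ and $E_\alpha$ are continuous and their first derivatives jump by $-1/d$. By their differential equations, their second derivatives jump by $1/d^2$. So $q^0-E_\alpha$ is $C^2$ near $0$. In the same way, $q^0+E_\alpha(\cdot-R)$ is $C^2$ near $R$. Since $\vp_\alpha=g_\alpha$ near $0$ and $\vp_\alpha=f_\alpha$ near $R$, the claim follows.
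\end{proof}

\section{Solving the nonlinear problem}\label{s5}

\begin{thm}\label{ancient}
Assume that
\begin{equation}\label{nonres}
\cD(\lambda,k)=0,\qquad \cD(n\lambda,jk)\ne0\quad\text{for all }n\ge2,\ |j|\le n,
\end{equation}
and put $\gamma=\exp(-\mu^+_{1/\Le}(\lambda,k)R)>0$. Then \eqref{FBP} has a solution for $t\le-1$ such that $\dist_m(t)=O(e^{\lambda t})$ for every $m$ and, for some $\varepsilon>0$,
\begin{equation}\label{asym}
(f,g)=\varepsilon e^{\lambda t}\cos(ky)\,(1,\gamma)+O(e^{2\lambda t}).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{reduce}, we must find a suitable small zero of
\[
\sN(h)=\bigg(\int_R^\infty r_1(h)\,d\xi,\ r_{1/\Le}(h)\big|_{\xi=0}\bigg).
\]
By (b) and Lemma \ref{dep}, $\sN$ is a smooth map from a neighborhood of $0$ in $\cH^1$ to $\cH^1$, with $\sN(0)=0$ and $\sN(h)-\sN'(0)h\in\cH^2$.

To compute $\sN'(0)$, integrate \eqref{lin} over $(R,\infty)$ for $d=1$, using $q_1^0(R)=-\theta_iR$. Then evaluate \eqref{lin} at $\xi=0^-$ for $d=1/\Le$. We find that $\sN'(0)$ multiplies the column vector $(f_\alpha,g_\alpha)$ by
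\[
M_\alpha=\begin{pmatrix}\theta_iR-Z_1^{-1}&Z_1^{-1}e^{\mu_1^-R}\\[1mm] \sigma e^{-\mu^+_{1/\Le}R}&-\sigma\end{pmatrix},
\qquad \sigma=\frac{\mu^+_{1/\Le}}{Z_{1/\Le}}>0,\qquad
\det M_\alpha=-\frac{\sigma}{Z_1}\cD.
\]
By \eqref{nonres}, $M_\alpha$ is invertible for $n\ge2$. As $n\to\infty$, it tends to the invertible matrix $\operatorname{diag}(\theta_iR,-\Le/2)$, uniformly in $j$. Hence the inverses are uniformly bounded for $n\ge2$, and $\sN'(0)$ is an isomorphism of $\cH^2$. On the other hand, $\cD(\lambda,\pm k)=0$ shows that $\sN'(0)$ annihilates
\[
h_1=e^{\lambda t}\cos(ky)\,(1,\gamma).
\]

It follows that $(\varepsilon,h_2)\mapsto\sN(\varepsilon h_1+h_2)$ maps a neighborhood of the origin in $\R\times\cH^2$ smoothly into $\cH^2$. It vanishes at the origin, where its derivative in $h_2$ is invertible. For small $\varepsilon>0$, the implicit function theorem provides a small $h_2\in\cH^2$ with $\sN(\varepsilon h_1+h_2)=0$. Since $h_2=O(e^{2\lambda t})$, this proves the theorem.
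\end{proof}

\section{Proof of the main result}\label{s6}

\subsection{The dispersion relation}

\begin{lemm}\label{root}
There is $\ell_0(\theta_i)$ such that, for $\ell>\ell_0(\theta_i)$, we have $\theta_iRX<1$, $b>0$ and $0<\Le_c<1$. If also $0<\Le<\Le_c$, then \eqref{nonres} holds for some $\lambda>0$ and some positive multiple $k$ of $\kappa$.
\end{lemm}

\begin{proof}
As $\kappa\to0$ we have $X=1+2\kappa^2+O(\kappa^4)$. By \eqref{defR},
\[
1-\theta_iRX=e^{-R}\big(1-2(e^R-1)\kappa^2+O(\kappa^4)\big),\qquad
b=\frac{2e^R-2-R}{R}\,\kappa^2+O(\kappa^4).
\]
So $\Le_c\to R/(2e^R-2-R)$, which lies in $(0,1)$ because $e^R-1>R$. This proves the first assertion.

Let $\mu=\mu^+_{1/\Le}(0,\kappa)>0$, so that $\Le=\kappa^2/\mu-\mu$. Comparing with \eqref{crit}, we see that $\Le<\Le_c$ means $\mu>b$. The definition of $b$ then gives
\[
\cD(0,\kappa)=e^{-R(1+X)/2}\big(e^{-\mu R}-e^{-bR}\big)<0.
\]
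Since $\cD(s,\kappa)\to+\infty$ as $s\to\infty$, there is $s>0$ with $\cD(s,\kappa)=0$. The zeros of $\cD$ in $[0,\infty)\times\kappa\Z$ form a compact set, because they satisfy $\theta_iRZ_1<1$. Choose a zero $(\lambda,k)$ in this set with $\lambda$ maximal. Then $\lambda>0$, and \eqref{nonres} holds by maximality.

It remains to exclude $k=0$; as $\cD$ is even in $\eta$, we can then take $k>0$. For $\eta=0$ and $s>0$, the positive root of $d\mu^2+\mu=s$ decreases with $d$. Hence $\mu_1^--\mu^+_{1/\Le}\ge\mu_1^--\mu_1^+=-Z_1$, and
\[
\cD(s,0)\ge(1-e^{-R})Z_1-1+e^{-RZ_1}.
\]
The right-hand side is a strictly convex function of $Z_1$ which vanishes at $0$ and $1$. It is therefore positive, since $Z_1>1$.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of the Main Theorem]
Take $\lambda,k$ from Lemma \ref{root} and the solution given by Theorem \ref{ancient}. We claim that, for all sufficiently negative $t$,
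\begin{equation}\label{signs}
\operatorname{sgn}(\widetilde\Theta-\theta_i)=\operatorname{sgn}(R-\xi),\qquad \widetilde\Phi>0\ \text{ for }\xi>0.
\end{equation}
Indeed, $\Theta^{(0)}$ is nonincreasing with $\Theta^{(0)}_\xi(R)<0$, and $\widetilde\Theta=\Theta^{(0)}=\theta_i$ at $\xi=R$. Similarly, $\Phi^{(0)}$ is increasing for $\xi\ge0$ with $\Phi^{(0)}_{\xi\xi}(0^+)>0$, and $\widetilde\Phi=\widetilde\Phi_\xi=0$ at $\xi=0$. So \eqref{signs} holds once $\dist_2(t)$ is small. In particular, our solution also solves the original model \eqref{model}.

By \eqref{asym}, we can fix $t_*\le-1$ such that \eqref{signs} holds for $t\le t_*$, and $f(t_*,\cdot)$, $g(t_*,\cdot)$ are positive at $y=0$ and negative at $y=\pi/k$. At time $t_*$, neither the curve $\{\Theta=\theta_i\}$ nor the boundary of $\{\Phi=0\}$ is a straight line $x=\mathrm{const}$. Hence $\Theta(t_*,\cdot)$ and $\Phi(t_*,\cdot)$ are at positive uniform distances from the functions of $x$ alone. Let $c_0$ be the smallest of these two distances, $f(t_*,0)$ and $g(t_*,0)$.

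Given $\delta$, $m$ and $y_0$, choose $T\in\N$ so large that $\dist_m(t_*-T)<\delta$. Problem \eqref{FBP} is invariant under translations in $t$ and $y$. Our solution, evaluated at $(t+t_*-T,\,x,\,y-y_0)$ for $0\le t\le T$, has all the required properties.
\end{proof}

The two remarks below relate the theorem to the formulation in \cite{ABLZ}. They are not used above.

\begin{rmk}
In \cite{ABLZ} the function $\vp$ is built with other cutoffs, and perturbations are measured by the piecewise $C^{2+\nu}$-norms, $0<\nu<1$, of
\[
u=\widetilde\Theta-\Theta^{(0)}-\vp\,\Theta^{(0)}_\xi,\qquad
w=\partial_\xi\big(\widetilde\Phi-\Phi^{(0)}-\vp\,\Phi^{(0)}_\xi\big).
\]
The transition map between the two flattenings preserves the three regions and differs from the identity by $O(\dist_4)$ in $C^4$. So these norms are $O(\dist_4)$. For our solution, $u$, $w$ and their derivatives decay as $|\xi|\to\infty$, by Step 3 of Proposition \ref{reduce}. Finally, $u|_{\xi=R}=\theta_if$ and $w|_{\xi=0^+}=-R^{-1}\Le\,g$. The Main Theorem thus contains the pointwise instability of $(u,w)$ proved in \cite[Section 6]{ABLZ}, here with one solution serving for both interfaces.
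\end{rmk}

\begin{rmk}
The local existence theorem of \cite{ABLZ} for general data is neither used nor reproved here. One can, however, check directly that our solution is the only one with its initial data, among those with $\Phi>0$ for $x>g$.

Suppose that a second such solution agrees with it at time $t_0$. Denote differences by hats, and let $\|\cdot\|$ be the norm of $L^1((t_0,t_0+\tau)\times\R/\ell\Z)$. Then $\hat\Theta$ and $\hat\Phi$ are given by Duhamel's formula with sources $\pm R^{-1}(S_g-S_f)$. Here $S_g$ is the difference of the two functions $\chi_{\{x>g\}}=\chi_{\{\Phi>0\}}$, and $S_f$ is that of the functions $\chi_{\{x>R+f\}}$. We have $S_g\operatorname{sgn}\hat\Phi=|S_g|$. Multiplying the equation for $\hat\Phi$ by smooth increasing approximations of $\operatorname{sgn}\hat\Phi$ and integrating, we get $\|\hat g\|\le\|\hat f\|$. Since $\Theta_x<0$ on the ignition interface, $|\hat f|\le c\sup_x|\hat\Theta|$ for small $\tau$. The heat kernel $K$ satisfies $\int\sup_xK\,dy=(4\pi t)^{-1/2}$, so
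\[
\|\hat f\|\le c\sqrt\tau\,\big(\|\hat f\|+\|\hat g\|\big)\le2c\sqrt\tau\,\|\hat f\|.
\]
The two solutions therefore coincide for a short time and, by continuation, as long as both are defined.
\end{rmk}

\end{document}
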